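\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ind}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Rat}{\mathcal R_{e,+}}
\newcommand{\lap}{L^\alpha_+}
\newcommand{\itm}[1]{\par\noindent\textup{(#1)}\ }

\title{On the Extension of Max--Linear Isometries\\
and the Structure of Max--Stable Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the extension theorem for max--linear isometries, on
which Wang and Stoev built their structure theory of max--stable processes. We
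regard the graph of the isometry as a space of functions on the disjoint union
of the two measure spaces. The extended ratio space of this graph is then the
graph of the extension. The proof uses only the convergence theorems for
integrals and the $\pi$--$\lambda$ theorem, and it needs fewer hypotheses than
the original. The same lemma leads to direct proofs of the theorems of Wang and
Stoev on minimal representations, co--spectral decompositions and
non--singular flows. The point realization theorems of Sikorski and Mackey are
not needed.
\end{abstract}

\section{Introduction}

The representation theory of max--stable processes goes back to de
Haan~\cite{dH} and to de Haan and Pickands~\cite{dHP}. A process has many
spectral representations, and one would like to know what they have in common.
For sum--stable processes, this was answered by Hardin~\cite{H81,H82} and
Rosi\'nski~\cite{R95} through the linear isometries between sub--spaces of
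$L^\alpha$. Kabluchko~\cite{K09} transferred many of their results to
max--stable processes. Wang and Stoev~\cite{WS} developed the max--stable
theory directly. Their central result, Theorem~3.2 in~\cite{WS}, states that a
max--linear isometry extends uniquely to the extended positive ratio space of
its domain, where it is given by a regular set isomorphism. Their theorems on
minimal representations, co--spectral functions and flows rest on it, and so
does their later work~\cite{WS2}. (We use the numbering of the March 2009 arXiv
version of~\cite{WS}.)

The purpose of this paper is to simplify the proof of that theorem. The
argument in~\cite{WS}, which is the only one we know, follows
Hardin~\cite{H81}. It starts from Balkema's lemma (Lemma~4.1 in~\cite{dHP}) and
derives an equality of distributions on $\R_+^\N$. For isometries that fix the
constants, it then builds a set isomorphism for each countable sub--family and
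patches these together. The general case is reduced to this one by a lemma on
supports and two changes of measure. We dispense with these steps by placing
$f$ and its image $Uf$ side by side, as one function on the disjoint union of
the two spaces. There is then a single ratio $\sigma$--field, and the set
isomorphism sends the trace of a set on the first space to its trace on the
second. Existence and uniqueness of the extension follow from one lemma, which
we prove from scratch.

Section~\ref{s:iso} contains the entire proof. The remaining sections show that
the later stages of the theory also become shorter. In Section~\ref{s:min}, we
express all representations of a process by one explicit formula. This gives
the existence and uniqueness of minimal representations (Theorems~4.1 and~4.2
in~\cite{WS}) without passing from set mappings to point mappings. In
Section~\ref{s:class}, we obtain the classification by co--spectral functions
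(Theorem~5.2 there) without using minimal representations. In
Section~\ref{s:stat}, we identify the flow of a stationary process (Theorem~6.1
there) with a normalized shift of paths. The proofs for the last two sections
are in the Appendix. We do not revisit the ergodic criteria or the
Brown--Resnick examples of~\cite{WS}.

Several ingredients are known. Part (i) of our Lemma~\ref{l:key} is a form of
the principle that expected maxima determine the expectations of all
homogeneous functionals; see Molchanov {\it et al.}~\cite{MSS} and Hashorva and
Kume~\cite{HK}. The latter authors derive it for vectors from Balkema's lemma,
and for sample continuous processes from a conditional limit theorem.
Differentiating an expected maximum, as we do, is a familiar device from random
utility theory. What we add is the use of the graph, which turns this principle
into the extension theorem at once.

The normalization in Section~\ref{s:min} is of the kind used in~\cite{dH}
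and~\cite{H82}. Dombry and Kabluchko~\cite{DK} (Lemma~16 in the arXiv version)
treat cone decompositions without flows, for stationary sample continuous
processes and measurable cones; none of these restrictions is made
in~\cite{WS} or here. Kabluchko and Stoev~\cite{KS} give another approach to
minimal representations, through max--infinitely divisible processes. Both
\cite{WS} and~\cite{KS} obtain measurable flows from the theorem of
Mackey~\cite{M}. Realizing a flow by shifts on a function space is a classical
idea in ergodic theory, and shifts acting on L\'evy and tail measures appear in
Roy~\cite{Roy} and Dombry {\it et al.}~\cite{DHS}. In our setting, the
co--spectral functions supply the required embedding.

\section{Preliminaries}\label{s:prelim}

For $\alpha>0$, let $\lap(S,\mu)$ be the set of measurable $f:S\to[0,\infty)$
with $\int f^\alpha d\mu<\infty$, metrized by $\int|f^\alpha-g^\alpha|d\mu$.
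Equalities of functions, sets and $\sigma$--fields are meant modulo null sets,
unless stated otherwise. A sub--space of $\lap$ is taken to contain all
versions of its members. We write $f\mu$ for the measure with density $f$.

A process $X=\{X_t\}_{t\in T}$ is {\it $\alpha$--Fr\'echet} if each finite
maximum $\bigvee_ia_iX_{t_i}$, $a_i\ge0$, has a distribution function of the
form $\exp(-cx^{-\alpha})$, $x>0$. A family
$f=\{f_t\}_{t\in T}\subset\lap(S,\mu)$, with $\mu$ $\sigma$--finite, is a {\it
(spectral) representation} of $X$ if
\begin{equation}\label{e:fdd}
\mathbb P\Big(\bigvee_{i=1}^ma_iX_{t_i}\le1\Big)
=\exp\Big\{-\int_S\Big(\bigvee_{i=1}^ma_if_{t_i}\Big)^\alpha d\mu\Big\}
\end{equation}
for all $m\in\N$, $a_i\ge0$ and $t_i\in T$. Equivalently, $X$ is distributed as
the family of extremal integrals $\int^e_Sf_t\,dM_\alpha$, where $M_\alpha$ is
an $\alpha$--Fr\'echet random sup--measure with control measure $\mu$
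(see~\cite{ST}).

We call $(S,\mu)$ {\it standard} if $\mu$ is a $\sigma$--finite measure on a
standard Borel space. The process $X$ satisfies {\it Condition S} if there is a
countable $T_0\subset T$ such that each $X_t$ is a limit in probability of
variables $X_u$, $u\in T_0$. Such a process has a representation on $[0,1]$
with the Lebesgue measure (Proposition~3.2 in Stoev and Taqqu~\cite{ST}).

From Section~\ref{s:min} on, we use three textbook facts (see
Kechris~\cite{Kec}, 15.2, 15.6, 17.41 and 17.12).
\smallskip
\itm{B1} An injective Borel map between standard Borel spaces has a Borel image
and a Borel inverse.
\itm{B2} Any two uncountable standard Borel spaces are Borel isomorphic. If
both carry non--atomic probability measures, the isomorphism can be chosen to
preserve them.
\itm{B3} Let $Y$ be a Borel map from a standard $(S,\mu)$ to a Polish space.
Every Borel set $A\subset S$ has a Borel subset $A'$ such that
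$\mu(A\setminus A')=0$ and $Y(A')$ is Borel. (By Lusin's theorem, take for $A'$
a countable union of compact sets on each of which $Y$ is continuous.)

\begin{Rem}
The map $f\mapsto f^\alpha$ takes $\lap$ onto $L^1_+$, and representations of
$X$ to representations of $X^\alpha$. It commutes with maxima, products and
ratios. It thus reduces each theorem below to the case $\alpha=1$. {\it In all
proofs and auxiliary statements we take $\alpha=1$}, and $\|\cdot\|$ denotes
the $L^1$ norm.
\end{Rem}

\section{Max--Linear Isometries}\label{s:iso}

The measure spaces in this section are arbitrary.

\begin{Def}
A non--empty set $\F\subset\lap(S_1,\mu_1)$ is a {\it max--linear sub--space}
if $af\vee bg\in\F$ whenever $f,g\in\F$ and $a,b\ge0$. A map
$U:\F\to\lap(S_2,\mu_2)$ is a {\it max--linear isometry} if, for all such
$f,g,a,b$,
\[
U(af\vee bg)=aUf\vee bUg\qquad\text{and}\qquad
\int_{S_2}(Uf)^\alpha d\mu_2=\int_{S_1}f^\alpha d\mu_1.
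\]
\end{Def}

\begin{Def}
For $F\subset\lap(S,\mu)$, the {\it ratio $\sigma$--field} $\rho(F)$ is
generated by the functions $f/g$, $f,g\in F$, where $0/0=0$ and $a/0=\infty$
for $a>0$. The {\it extended positive ratio space} is
\[
\Rat(F)=\{rf\in\lap(S,\mu):\ f\in F,\ r\ge0\text{ is }
\rho(F)\text{--measurable}\}.
\]
\end{Def}

\begin{Def}
A {\it regular set isomorphism} is a map $\Psi$ between the $\sigma$--fields of
two measure spaces, defined modulo null sets, which preserves complements and
countable unions, and for which $\Psi A$ is null exactly when $A$ is null. It
acts on measurable functions by the rule $\{\Psi r\in B\}=\Psi\{r\in B\}$, $B$
Borel.
\end{Def}

Our main object is the following theorem.

\begin{Thm}\label{t:main}
Let $\alpha>0$, let $\F$ be a max--linear sub--space of $\lap(S_1,\mu_1)$, and
let $U:\F\to\lap(S_2,\mu_2)$ be a max--linear isometry.
\itm{i} There is exactly one max--linear isometry
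$\overline U:\Rat(\F)\to\lap(S_2,\mu_2)$ extending $U$. Its range is
$\Rat(U(\F))$.
\itm{ii} Suppose that $\F$ has full support, that is, some $e\in\F$ is positive
on $S_1$. Then every $Uf$ vanishes outside $S_2'=\{Ue>0\}$, and there is a
regular set isomorphism $\Psi$ from $\rho(\F)$ onto the trace of $\rho(U(\F))$
on $S_2'$ such that
\begin{align}
\overline U(rf)&=(\Psi r)(Uf),\label{e:factor}\\
\int_{\Psi A}(Uf)^\alpha d\mu_2&=\int_Af^\alpha d\mu_1,\label{e:measure}
\end{align}
for all $f\in\F$, all $A\in\rho(\F)$ and all $\rho(\F)$--measurable $r\ge0$
with $rf\in\lap(S_1,\mu_1)$.
\end{Thm}

\begin{Rem}
This contains Theorem~3.2 of~\cite{WS}, which assumes in addition that $\mu_1$
is $\sigma$--finite and that $\F$ is closed, and which requires full support in
(i) as well. As in the proof given there, $\Psi$ takes its values within the
support $S_2'$ of $U(\F)$.
\end{Rem}

Let $(S,\mu)$ be the disjoint union of $(S_1,\mu_1)$ and $(S_2,\mu_2)$. Write
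$(u_1,u_2)$ for the function on $S$ that equals $u_i$ on $S_i$. Call a
measurable $u\ge0$ on $S$ {\it balanced} if
\[
\int_{S_1}u\,d\mu=\int_{S_2}u\,d\mu,
\]
where the common value may be infinite.

\begin{Lem}\label{l:key}
Let $\G$ be a max--linear sub--space of $L^1_+(S,\mu)$ whose members are
balanced.
\itm{i} If $f\in\G$ and $r\ge0$ is $\rho(\G)$--measurable, then $rf$ is
balanced.
\itm{ii} $\Rat(\G)$ is a max--linear sub--space. Two of its members agree on
$S_1$ if and only if they agree on $S_2$.
\end{Lem}

\begin{proof}
(i) Fix $f\in\G$. For every $g\in\G$ we have, pointwise,
\[
\frac{\big((1+\varepsilon)f\vee g\big)-(f\vee g)}{\varepsilon}
\ \longrightarrow\ f\ind_{\{g\le f\}}\qquad\text{as }\varepsilon\downarrow0.
\]
The quotients are balanced and lie between $0$ and $f$, so the limit is
balanced. Thus the finite measures $\ind_{S_1}f\mu$ and $\ind_{S_2}f\mu$ agree
on the sets $\{g\le f\}$, $g\in\G$. These sets include $S$, and they form a
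$\pi$--system, since
\[
\{g\le f\}\cap\{g'\le f\}=\{g\vee g'\le f\}.
\]
Hence the two measures agree on the $\sigma$--field $\mathcal A$ that these
sets generate. Both measures are carried by $\{f>0\}$. On that set,
$\{g/f\le c\}=\{g/c\le f\}$ for $c>0$, and $g/g'=(g/f)/(g'/f)$. So each member
of $\rho(\G)$ coincides on $\{f>0\}$ with a member of $\mathcal A$. The two
measures therefore agree on $\rho(\G)$, and they give $r$ the same integral.

(ii) Let $u=rf$ and $v=r'g$ belong to $\Rat(\G)$, and put $k=f\vee g\in\G$.
Then $u=r(f/k)\,k$ and $v=r'(g/k)\,k$ are $\rho(\G)$--measurable multiples of
$k$. Hence so are $au\vee bv$ and $|u-v|$. The first of these gives
max--linearity. The second is balanced by (i), so it vanishes on $S_1$ if and
only if it vanishes on $S_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The hypothesis on $U$ says that its graph
\[
\G=\{(f,Uf):f\in\F\}
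\]
is a max--linear sub--space of balanced functions. We show that $\Rat(\G)$ is
the graph of $\overline U$.

(i) Restricting the generating ratios shows that the traces of $\rho(\G)$ on
$S_1$ and $S_2$ are $\rho(\F)$ and $\rho(U(\F))$. Hence every $rf\in\Rat(\F)$
is the restriction to $S_1$ of a function $\tilde r\cdot(f,Uf)$, with
$\tilde r\ge0$ measurable for $\rho(\G)$. This function is balanced by
Lemma~\ref{l:key}(i), so it is integrable and lies in $\Rat(\G)$. The same
applies to $S_2$. Thus the restrictions of $\Rat(\G)$ to $S_1$ and $S_2$ are
exactly $\Rat(\F)$ and $\Rat(U(\F))$. By Lemma~\ref{l:key}(ii), $\Rat(\G)$ is
the graph of a max--linear bijection $\overline U$ between these spaces. It is
an isometry because its graph is balanced, and it extends $U$ because
$\G\subset\Rat(\G)$.

Let $V$ be another extension, with graph $\G'\supset\G$. For $u\in\Rat(\F)$,
both $(u,Vu)$ and $(u,\overline Uu)$ lie in $\Rat(\G')$, and they agree on
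$S_1$. Lemma~\ref{l:key}(ii), applied to $\G'$, gives $Vu=\overline Uu$.

(ii) By Lemma~\ref{l:key}(i),
\begin{equation}\label{e:traces}
\int_{A\cap S_1}f\,d\mu_1=\int_{A\cap S_2}Uf\,d\mu_2,
\qquad A\in\rho(\G),\ f\in\F.
\end{equation}
The set $S_2\setminus S_2'$ belongs to $\rho(\G)$, being the zero set of the
ratio of $(e,Ue)$ to itself. Taking it for $A$ shows that every $Uf$ vanishes
there. Taking $f=e$ shows that $A\cap S_1$ is null if and only if $A\cap S_2'$
is null. Applied to symmetric differences, this shows that
\[
\Psi(A\cap S_1):=A\cap S_2',\qquad A\in\rho(\G),
\]
is a well--defined bijection modulo null sets. Taking traces preserves
complements and unions, so $\Psi$ is a regular set isomorphism. It sends
$\tilde r|_{S_1}$ to $\tilde r|_{S_2'}$ for every $\rho(\G)$--measurable
$\tilde r$. Now \eqref{e:factor} is the definition of $\overline U$, and
\eqref{e:measure} is \eqref{e:traces}.
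\end{proof}

\section{Minimal Representations}\label{s:min}

From now on, $X$ is an $\alpha$--Fr\'echet process that has a representation on
a standard space. This is the case under Condition S.

\begin{Def}
A representation $\{f_t\}_{t\in T}\subset\lap(S,\mu)$ has {\it full support} if
there is no set of positive measure on which each $f_t$ vanishes a.e. It is
{\it minimal} if, in addition, $\rho(\{f_t\}_{t\in T})$ is the whole
$\sigma$--field of $S$ modulo $\mu$. Its support is {\it standardized} if
$(S,\mu)$ is one of the spaces $(S_{I,N},\lambda_{I,N})$, consisting of
$I\in\{0,1\}$ copies of $(0,1)$ with the Lebesgue measure and of the first
$N\in\{0,1,\dots,\infty\}$ positive integers with the counting measure.
\end{Def}

We first write all representations of $X$ in a common form. For $u,v\in L^1_+$,
\begin{equation}\label{e:dist}
\|u-v\|=2\|u\vee v\|-\|u\|-\|v\|.
\end{equation}
So, by \eqref{e:fdd}, the numbers $\|f_t\|$ and the pseudo--metric
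$d(t,t')=\|f_t-f_{t'}\|$ are the same for all representations. The space
$(T,d)$ is separable, since $L^1$ of a standard space is. Fix a $d$--dense
sequence $(t_n)$ and numbers $c_n>0$ with $\sum_nc_n\|f_{t_n}\|<\infty$. For
$t\in T$ and $y\in E:=[0,\infty)^\N$, put
\[
n_k(t)=\min\{n:d(t,t_n)<2^{-k}\},\qquad
p_t(y)=\lim_{k\to\infty}y_{n_k(t)},
\]
with $p_t(y)=0$ if there is no finite limit. To a representation $f$ on
$(S,\mu)$ we attach
\[
e_f=\sup_nc_nf_{t_n}\in L^1_+(S,\mu),\qquad
Y_f=(f_{t_n}/e_f)_{n\in\N}:S\to E.
\]
We set $e_f=0$ on the null set where the supremum is infinite, and $Y_f=0$ on
$\{e_f=0\}$.

\begin{Prop}\label{p:common}
\textup{(i)} For every representation $f$ and every $t\in T$,
\begin{equation}\label{e:common}
f_t=e_f\cdot p_t(Y_f)\quad\mu\text{--a.e.}
\end{equation}
In particular, $f$ has full support if and only if $e_f>0$ a.e.
\itm{ii} The finite measure $\nu=(e_f\mu)\circ Y_f^{-1}$ on $E$ does not depend
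on $f$.
\itm{iii} A representation $f$ with full support is minimal if and only if
$Y_f$ generates the $\sigma$--field of $S$ modulo $\mu$. If so, and $S$ is
standard, then $Y_f$ is injective on a conull Borel set.
\end{Prop}

\begin{proof}
(i) Since $\sum_k\|f_{t_{n_k(t)}}-f_t\|<\infty$, we have
$f_{t_{n_k(t)}}\to f_t$ a.e.

(ii) Let $f$ and $g$ be representations on $S_1$ and $S_2$. On the disjoint
union, let $\G$ be the $L^1$--closure of the max--linear combinations of the
functions $(f_t,g_t)$. It is a max--linear sub--space, its members are balanced
by \eqref{e:fdd}, and it contains $(e_f,e_g)$. The map $Y=(Y_f,Y_g)$ is
$\rho(\G)$--measurable. By Lemma~\ref{l:key}(i), $\ind_B(Y)\cdot(e_f,e_g)$ is
balanced for every Borel set $B\subset E$, which is the claim.

(iii) By \eqref{e:common}, every ratio $f_t/f_{t'}$ is a Borel function of
$Y_f$. Conversely, $e_f/f_{t_n}=\sup_mc_mf_{t_m}/f_{t_n}$. Thus
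$\rho(\{f_t\}_{t\in T})=\sigma(Y_f)$. For the last claim, take countably many
Borel sets that separate the points of $S$. Outside one null set, each of them
is a preimage under $Y_f$.
\end{proof}

By \eqref{e:common}, for every Borel set $K\subset E$ and all $a_i\ge0$,
$u_i\in T$,
\begin{equation}\label{e:pieces}
\int_{Y_f^{-1}(K)}\bigvee_{i=1}^ma_if_{u_i}\,d\mu
=\int_K\bigvee_{i=1}^ma_ip_{u_i}\,d\nu.
\end{equation}
In particular, $\{p_t\}_{t\in T}$ is a representation of $X$ on $(E,\nu)$.

\begin{Thm}\label{t:exist}
Under Condition S, the process $X$ has a minimal representation with
standardized support.
\end{Thm}

\begin{proof}
Enumerate the atoms of $\nu$, and apply (B2) to their complement if it has
positive measure. This gives an injective Borel map $\iota:S_{I,N}\to E$ and a
function $w>0$ with $\nu=(w\lambda_{I,N})\circ\iota^{-1}$. Then
$g_t=w\cdot p_t\circ\iota$ is a representation of $X$. By \eqref{e:common} and
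the definition of $\nu$, for $\nu$--a.e.\ $y$ we have $p_{t_n}(y)=y_n$ for all
$n$, and $\sup_nc_ny_n=1$. Hence $e_g=w$ and $Y_g=\iota$ a.e. By (B1) and
Proposition~\ref{p:common}(iii), $g$ is minimal.
\end{proof}

\begin{Thm}\label{t:relate}
Let $f$ be a minimal representation of $X$ on a standard space $(S_1,\mu_1)$,
and let $g$ be a representation of $X$ on $(S_2,\mu_2)$ with full support.
\itm{i} There are measurable maps $\Phi:S_2\to S_1$ and $h:S_2\to(0,\infty)$,
unique modulo $\mu_2$, such that
\begin{equation}\label{e:relate}
g_t=h\cdot f_t\circ\Phi\ \text{ a.e.\ for each }t\in T,
\qquad\mu_1=(h^\alpha\mu_2)\circ\Phi^{-1}.
\end{equation}
If $g$ is also minimal and $S_2$ is standard, then $\Phi$ is a Borel
isomorphism between conull sets.
\itm{ii} The map $u\mapsto h\cdot u\circ\Phi$ is the only max--linear isometry
from $\lap(S_1,\mu_1)$ to $\lap(S_2,\mu_2)$ that sends each $f_t$ to $g_t$.
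\end{Thm}

\begin{proof}
(i) Restrict $Y_f$ to a conull Borel set on which it is injective and $e_f>0$.
By (B1), it has a Borel inverse, defined on a Borel set that carries $\nu$. By
Proposition~\ref{p:common}(ii), the maps
\[
\Phi=Y_f^{-1}\circ Y_g,\qquad h=e_g/(e_f\circ\Phi)
\]
are defined $\mu_2$--a.e., and $\Phi$ takes $e_g\mu_2$ to $e_f\mu_1$. This is
the second identity in \eqref{e:relate}. The first then follows from
\eqref{e:common}. Conversely, \eqref{e:relate} forces $e_g=h\cdot e_f\circ\Phi$
and $Y_g=Y_f\circ\Phi$, which gives uniqueness. If $g$ is minimal and $S_2$ is
standard, then $Y_g$, and hence $\Phi$, is injective on a conull set, and (B1)
applies.

(ii) By \eqref{e:relate}, the map is such an isometry. Max--linear isometries
are continuous by \eqref{e:dist}, so any two that send each $f_t$ to $g_t$
agree on the closed max--linear span $\F$ of the $f_t$. Since $e_f\in\F$ and
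$u=(u/e_f)e_f$, minimality gives $\Rat(\F)=L^1_+(S_1,\mu_1)$. Now use
Theorem~\ref{t:main}(i).
\end{proof}

\begin{Rem}
Full support of $g$ is necessary for $h>0$, and it is implicit in Theorem~4.2
of~\cite{WS}. For a general $g$, apply the theorem on $\{e_g>0\}$ and put $h=0$
elsewhere. If $S_1=S_{I,N}$ and $S_2$ is standard, one may also take $\Phi$
onto, as stated in~\cite{WS}. Indeed, every atom of $S_1$ is attained by
\eqref{e:relate}. If $I=1$, then $\mu_2$ has a non--atomic part. By (B2), $S_2$
then contains an uncountable Borel null set, on which $\Phi$ can be redefined
so as to cover $S_1$.
\end{Rem}

\section{Classification via Co--Spectral Functions}\label{s:class}

Let $T$ be a separable metric space with a $\sigma$--finite Borel measure
$\lambda$. A representation is {\it measurable} if $(t,s)\mapsto f_t(s)$ is
jointly measurable. Its {\it co--spectral functions} $f_\cdot(s)$ are then
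elements of $L^0_+(T,\lambda)$, the non--negative measurable functions modulo
$\lambda$.

Let $\mathcal P_1,\dots,\mathcal P_n\subset L^0_+(T,\lambda)$ be {\it positive
cones}, that is, sets closed under multiplication by constants $c\ge0$, with
$\mathcal P_j\cap\mathcal P_k=\{0\}$ for $j\ne k$. They need not be measurable.
Put $\mathcal Q_0=\{0\}$ and $\mathcal Q_j=\mathcal P_j\setminus\{0\}$ for
$1\le j\le n$.

\begin{Def}
A {\it co--spectral decomposition} of a measurable representation $f$ with full
support consists of measurable sets $S^{(0)},\dots,S^{(n)}$ that cover $S$
modulo $\mu$, with $f_\cdot(s)\in\mathcal Q_j$ for all $s\in S^{(j)}$. Its {\it
components} are the processes $X^{(j)}_t=\int^e_{S^{(j)}}f_t\,dM_\alpha$.
\end{Def}

\begin{Thm}\label{t:cones}
Suppose that some representation of $X$ on a standard space has a co--spectral
decomposition.
\itm{i} Every measurable representation of $X$ with full support has one,
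unique modulo null sets. The laws of the components do not depend on the
representation.
\itm{ii} The components are independent $\alpha$--Fr\'echet processes, and
$X^{(0)}\vee\dots\vee X^{(n)}$ has the law of $X$.
\end{Thm}

\begin{Rem}
Theorem~5.2 of~\cite{WS} is the case $\mu(S^{(0)})=0$. That condition is
asserted there as a consequence of full support, but it can fail. For example,
let $T=\R$ with the Lebesgue measure, let $S$ be a single point, and let
$f_t=\ind_{\{t=0\}}$. The only co--spectral function is then zero in
$L^0_+(T,\lambda)$, and it could be assigned to any cone. Keeping $S^{(0)}$
apart removes this ambiguity.
\end{Rem}

\section{Stationary Processes and Non--Singular Flows}\label{s:stat}

Let $T=\R$ or $\Z$, and let $\lambda$ be the Lebesgue or the counting measure.

\begin{Def}
A {\it measurable flow} on $S$ is a jointly measurable map
$(t,s)\mapsto\phi_t(s)\in S$ such that $\phi_0(s)=s$ and
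$\phi_{t+\tau}(s)=\phi_t(\phi_\tau(s))$ for {\it all} $t$, $\tau$ and $s$. It
is {\it non--singular} if each $\mu\circ\phi_t^{-1}$ is equivalent to $\mu$.
\end{Def}

\begin{Thm}\label{t:flow}
Let $X$ be stationary, and let $f$ be a measurable minimal representation of
$X$ on $(S,\mu)=(S_{I,N},\lambda_{I,N})$. There is a measurable non--singular
flow on $S$ such that, for each $t\in T$,
\begin{equation}\label{e:flow}
f_t=\Big(\frac{d(\mu\circ\phi_t)}{d\mu}\Big)^{1/\alpha}f_0\circ\phi_t
\quad\mu\text{--a.e.}
\end{equation}
Each $\phi_t$ is unique modulo $\mu$.
\end{Thm}

Theorem~\ref{t:relate} provides each $\phi_t$ separately, up to a null set. The
task is to find versions that are jointly measurable and satisfy the flow
identity everywhere. We do this by identifying a point $s$ with its normalized
co--spectral function, on which the flow acts by translation.

\appendix
\section{Proofs for Sections~\ref{s:class} and~\ref{s:stat}}

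\begin{proof}[Proof of Theorem~\ref{t:cones}]
(i) Let $f$ be the given representation. By Fubini's theorem,
$t\mapsto d(t,t_n)$ is measurable. Hence so is each $n_k$, and $p_t(y)$ is
jointly measurable. Let $g$ be any measurable representation with full support,
possibly $f$ itself. By \eqref{e:common} and Fubini's theorem, for almost every
$s$,
\begin{equation}\label{e:paths}
e_g(s)>0\quad\text{and}\quad
g_\cdot(s)=e_g(s)\,p_\cdot(Y_g(s))\ \text{ in }L^0_+(T,\lambda).
\end{equation}
Remove from each $S^{(j)}$ a null set, so that \eqref{e:paths} holds on it for
$f$ and so that $K_j=Y_f(S^{(j)})$ is Borel. This is possible by (B3). The
union of the $K_j$ carries $\nu$, and $p_\cdot(y)\in\mathcal Q_j$ for all
$y\in K_j$.

By Proposition~\ref{p:common}(ii) and \eqref{e:paths}, the sets $Y_g^{-1}(K_j)$
form a co--spectral decomposition of $g$, after removal of a null set. Any
other one agrees with it modulo null sets, because the $\mathcal Q_j$ are
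disjoint. By \eqref{e:pieces}, the $j$--th component is represented by
$\{p_t\}_{t\in T}$ on $(K_j,\nu)$, which does not involve $g$.

(ii) The sets $S^{(j)}$ partition $S$. Extremal integrals over disjoint sets
are independent, and their maximum is the integral over the union.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:flow}]
{\it Step 1: reduction and uniqueness.} For each $\tau\in T$, the family
$\{f_{t+\tau}\}_{t\in T}$ is a representation of $X$ with full support.
Theorem~\ref{t:relate} gives $\Phi_\tau$ and $h_\tau>0$, unique modulo $\mu$,
with
\begin{equation}\label{e:shift}
f_{t+\tau}=h_\tau\cdot f_t\circ\Phi_\tau\ \text{ a.e.\ for each }t,
\qquad\mu=(h_\tau\mu)\circ\Phi_\tau^{-1}.
\end{equation}
If a non--singular flow satisfies \eqref{e:flow}, then by the chain rule
$\phi_\tau$ and $d(\mu\circ\phi_\tau)/d\mu$ satisfy \eqref{e:shift}. So
$\phi_\tau=\Phi_\tau$ a.e., which proves uniqueness. Conversely, let $\phi$ be
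a measurable flow with $\phi_\tau=\Phi_\tau$ a.e.\ for each $\tau$. Then
\eqref{e:shift} gives $\mu(\phi_\tau A)=\int_Ah_\tau\,d\mu$, so $\phi$ is
non--singular and satisfies \eqref{e:flow}. It remains to find such a flow.

\smallskip
{\it Step 2: a flow on paths.} Put
$\|z\|_*=\int_T|z(t)|\exp(-|t|)\lambda(dt)$, and let $W$ be the Polish space of
all $z\in L^0_+(T,\lambda)$ with $\|z\|_*=1$. Translations form a strongly
continuous group for this norm, so
\[
\theta_\tau z=z(\cdot+\tau)/\|z(\cdot+\tau)\|_*
\]
is a continuous flow on $W$. We claim that
\[
Z(s)=f_\cdot(s)/\|f_\cdot(s)\|_*
\]
defines an injective Borel map from a conull Borel set $S^\circ$ into $W$.

Since $\|f_t\|$ is constant, $\|f_\cdot(s)\|_*<\infty$ for a.e.\ $s$. Let $D$
be the set of $t$ such that, for a.e.\ $s$, the $\lambda$--averages of
$f_\cdot(s)$ over $T\cap[t,t+1/k)$ tend to $f_t(s)$ as $k\to\infty$. For $T=\Z$
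we have $D=T$. For $T=\R$, the set $D$ is conull by Lebesgue's differentiation
theorem and Fubini's theorem. The $d$--balls of a given radius are measurable,
they are translates of one another by stationarity, and countably many of them
cover $T$. So each has positive measure and meets $D$. We may therefore choose
the dense sequence $(t_n)$ of Section~\ref{s:min} inside $D$.

Outside a null set, all the values $f_{t_n}(s)$ are now limits of averages of
$f_\cdot(s)$. Thus $e_f(s)>0$ implies $\|f_\cdot(s)\|_*>0$, and $Z(s)=Z(s')$
implies $Y_f(s)=Y_f(s')$. Injectivity follows from
Proposition~\ref{p:common}(iii). The map $Z$ is Borel because $W$ is separable
and each function $s\mapsto\|Z(s)-z\|_*$ is measurable. This proves the claim.
Moreover, by \eqref{e:shift} and Fubini's theorem, for each $\tau$,
\begin{equation}\label{e:conj}
\Phi_\tau(s)\in S^\circ\quad\text{and}\quad
\theta_\tau Z(s)=Z(\Phi_\tau(s))\qquad\text{for a.e.\ }s\in S^\circ.
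\end{equation}

\smallskip
{\it Step 3: back to $S$.} If $I=0$, there are no non--empty null sets. Then
$S^\circ=S$, and by \eqref{e:conj}, $Z$ is a bijection of $S$ onto a countable
$\theta$--invariant set $W'$. If $I=1$, remove the Cantor set from $S^\circ$,
and let $W'$ be the disjoint union of $W$ and an interval on which $\theta$
acts trivially. By (B1), both $S\setminus S^\circ$ and
$W'\setminus Z(S^\circ)$ are uncountable Borel sets. By (B2), $Z|_{S^\circ}$
extends to a Borel isomorphism $Z:S\to W'$. In both cases,
\[
\phi_\tau=Z^{-1}\circ\theta_\tau\circ Z
\]
is a measurable flow on $S$, and $\phi_\tau=\Phi_\tau$ a.e.\ by \eqref{e:conj}.
\end{proof}

\end{document}
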